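# Hardness of min–max spanning tree without PCPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasperski and Zieliński proved that the min–max and min–max regret spanning tree problems cannot be approximated within $O(\log^{1-\varepsilon}n)$ unless NP has quasi-polynomial time algorithms. Their proof rests on the hardness of Label Cover, and so on the PCP theorem and the parallel repetition theorem. We prove the same theorem by a direct reduction from 3-SAT. The analysis consists of two short lemmas: a union bound and a stopping-time argument. The only outside result used is the NP-completeness of 3-SAT.

## 1. Introduction

We are given a connected graph and a list of $K$ nonnegative cost vectors $c$ on its edges. *Min–max Spanning Tree* asks for a spanning tree $T$ minimizing $\max_c c(T)$. *Min–max Regret Spanning Tree* asks for one minimizing $\max_c\,(c(T)-\min_{T'}c(T'))$.

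**Theorem 1** (Kasperski and Zieliński [1, Theorem 3 and Corollary 1]). *Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog}n})$, neither problem has a polynomial-time $O(\log^{1-\varepsilon}n)$-approximation, where $n$ is the input size.*

**Previous work.** A direct reduction from 3-SAT gives hardness $2-\varepsilon$ [2]. Theorem 1 was proved in [1] by a reduction from gap Label Cover. Kasperski, Kurpisz and Zieliński [3] gave a streamlined form of that reduction for the special case of selecting one item from each of several groups. For the min–max objective the bound is nearly tight, since LP rounding achieves $O(\log K/\log\log K)$ [3, 4].

The reductions in [1, 3] are short because they start from a problem that already has a large gap. That gap comes from the PCP theorem [5, 6] and parallel repetition [7]. Both now have simpler proofs (for example [8, 9, 10]), but both remain substantial theorems.

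The "Baby PCP theorem" of Barto and Kozik [11] is a combinatorial substitute that suffices for constant gaps. Its known parameters are far too weak for Theorem 1. For instance, the version of Guruswami, Ren and Sandeep [12] uses sets of $g^{\Theta(g)}$ variables to obtain gap $g$.

**What is new.** We give a complete, elementary proof of Theorem 1. It uses no PCP theorem, parallel repetition, Baby PCP theorem, codes or expanders. To my knowledge it is the first proof that does not start from a gap problem. The reduction is deterministic, and its instances have $0/1$ costs on simple series-parallel graphs.

For a formula of size $m$ and gap $g$, our instances have size $2^{O(g\log^4(gm))}$, compared with $m^{O(g\log g)}$ in [1]. The difference does not affect Theorem 1, where $g$ is a large power of $\log m$.

**The idea.** A solution must choose a satisfying assignment for every short sequence of clauses. We show that if the formula is unsatisfiable, then $g$ of these assignments contradict each other pairwise. A cost vector can charge for all $g$ of them while charging a globally consistent solution at most once.

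The sequences have length about $g$. Naming $g$ of them separately would therefore take about $g^2$ symbols, and would give hardness only about $\sqrt{\log n}$. We show that all of them can be cut and pasted from a single sequence of length about $g$.

Asking for assignments to small sets, and branching on a variable for which both values occur, are ideas also used in [11, 12]. Lemmas 3 and 4 below provide the nearly linear bound.

## 2. The reduction

Let $\varphi$ be a 3-CNF formula with at most $m$ clauses and at most $m$ variables, each of which occurs in some clause. Let $g\ge1$ be an integer. Logarithms are binary. Put
$$r=\lceil\log(8gm)\rceil,\qquad k=4gr^2 .$$
We identify a partial assignment with the set of literals it makes true.

**Queries and strategies.** A *word* is a finite, possibly empty, sequence of clauses of $\varphi$. A *query* is a word of length at most $k$. An *answer* to a query $w$ is an assignment to the variables occurring in $w$ that satisfies all clauses of $w$. An *item* is a pair $(w,a)$ consisting of a query and an answer to it. A *strategy* $f$ chooses one item $(w,f(w))$ for every query $w$.

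**Decision trees.** A *decision tree* has the empty assignment as its root. Each internal node $\rho$ has two children $\rho\cup\{x\}$ and $\rho\cup\{\neg x\}$, where $x$ is a variable not assigned by $\rho$. Distinct leaves contradict each other. An assignment that is defined on all variables of the tree contains exactly one leaf.

**Splices.** A *splice* of a word $U$ is a concatenation of at most $r+1$ pieces. Each piece is a contiguous, possibly empty, subword of $U$ followed by at most one arbitrary clause. Every prefix of a splice is a splice.

**Scenarios.** Choose

- a word $U$ of length at most $4rk$;
- a decision tree with at most $2g$ leaves;
- for each leaf $\rho$, a query $w_\rho$ that is a splice of $U$.

Every such choice defines a *scenario*, namely the set of items
$$S=\{(w_\rho,a):\ \rho\text{ is a leaf},\ a\text{ is an answer to }w_\rho,\ a\supseteq\rho\}.$$

**Proposition 2.**

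*(a) All items and scenarios can be listed in time $2^{O(gr^4)}$.*

*(b) If $\varphi$ is satisfiable, some strategy chooses at most one item from each scenario.*

*(c) If $\varphi$ is unsatisfiable, every strategy chooses at least $g$ items from some scenario.*

*Proof of (a).* There are at most $(m+1)^k$ queries, each with at most $8^k$ answers. There are at most $(m+1)^{4rk}=2^{O(gr^4)}$ words $U$. There are at most $(m+1)^{4g}$ trees, as one sees by listing the nodes in preorder. Each $U$ has at most $\big((4rk+1)^2(m+1)\big)^{r+1}=2^{O(r^2)}$ splices, and a scenario uses at most $2g$ of them. ∎

*Proof of (b).* Answer every query by restricting one satisfying assignment $\alpha$. If a chosen item lies in $S$, then its query is $w_\rho$ for a leaf $\rho\subseteq\alpha$. There is only one such leaf. ∎

## 3. The unsatisfiable case

Suppose $\varphi$ is unsatisfiable, and fix a strategy $f$.

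A *box* of length $t$ is a set of words $Q=Y_1\times\dots\times Y_t$, where the $Y_j$ are nonempty sets of clauses. The *density* of $E\subseteq Q$ is $|E|/|Q|$. Given a box $Q$ of length at most $k$ and a set $\sigma$ of literals, let
$$E(\sigma)=\{w\in Q:\ f(v)\supseteq\sigma\text{ for some prefix }v\text{ of }w\}.$$
The empty word and $w$ itself count as prefixes. Call $\sigma$ *likely* if $E(\sigma)$ has density at least $2^{-r}$. A likely set contains no two opposite literals, and it stays likely when further factors are appended to $Q$.

**Lemma 3.** *There are a box of length at most $k$ and a decision tree with $2g$ leaves, all of which are likely.*

*Proof.* Start with the box containing only the empty word and the tree consisting only of its root. We grow both and maintain two invariants: every leaf is likely, and every variable of the tree occurs in every word of $Q$.

For a leaf $\rho$, let
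$$Y(\rho)=\{\text{clauses }C:\ \text{there is no literal }\ell\in C\text{ with }\rho\cup\{\ell\}\text{ likely}\}.$$
This set can only shrink as factors are appended. While there are fewer than $2g$ leaves, make one of the following moves.

- **Split.** Suppose $Y(\rho)=\emptyset$ for some leaf $\rho$. Then the literals $\ell$ with $\rho\cup\{\ell\}$ likely meet every clause. Since $\varphi$ is unsatisfiable, they include an opposite pair $x,\neg x$, and $x$ is necessarily unassigned by $\rho$. Give $\rho$ the children $\rho\cup\{x\}$ and $\rho\cup\{\neg x\}$. Append to $Q$ a factor $\{C\}$, where $C$ is any clause in which the variable $x$ occurs.

- **Sample.** Otherwise, suppose there is a leaf $\rho$ for which the words containing no clause of $Y(\rho)$ have density at least $2^{-r}$. Append to $Q$ exactly $r$ factors equal to the current set $Y(\rho)$.

Both moves preserve the invariants.

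*The length never exceeds $k$.* Suppose $\rho$ is sampled when $Y(\rho)=Y$. As long as $|Y(\rho)|>|Y|/2$, the $r$ appended coordinates all miss $Y(\rho)$ with probability less than $2^{-r}$. So $|Y(\rho)|$ at least halves before $\rho$ is sampled again. Hence $\rho$ is sampled at most $1+\log m\le r-1$ times. Each of the fewer than $4g$ nodes thus contributes at most $r(r-1)+1\le r^2$ factors. In particular, there are only finitely many moves.

*A move is always available.* Suppose not, and take any $w\in Q$. The answer $f(w)$ assigns all variables of the tree, so it contains a leaf $\rho$. One of the following holds.

1. The word $w$ contains no clause of $Y(\rho)$.
2. The word $w$ contains a clause of $Y(\rho)$. Then $f(w)$ contains a literal $\ell$ of this clause. So $w\in E(\rho\cup\{\ell\})$, and $\rho\cup\{\ell\}$ is not likely.

Ranging over $\rho$ and $\ell$, we have covered $Q$ by at most $2g(1+2m)<2^r$ sets, each of density less than $2^{-r}$. This is impossible.

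The process therefore ends with $2g$ leaves. ∎

The second lemma holds for arbitrary dense subsets of a box.

**Lemma 4.** *Let $Q=Y_1\times\dots\times Y_t$ with $t\le k$, and let $E_1,\dots,E_{2g}\subseteq Q$ each have density at least $2^{-r}$. There is a word $U$ of length at most $4rk$ such that at least $g$ of these sets contain a splice of $U$.*

*Proof.* First consider one of the sets, $E$. For a prefix $v$ of a word of $Q$, let $p(v)$ be the fraction of its completions in $Q$ that lie in $E$.

Suppose $0<p(v)<1$. Let $i<t$ be the length of $v$, and put $\theta=\min\{1,2p(v)\}$. For $u\in Q$ and $i\le j\le t$, write $v^j=v\,u_{i+1}\cdots u_j$. Say that $u$ *advances* $v$ if
$$p(v^jC)\ge\theta\quad\text{for some }j\in\{i,\dots,t-1\}\text{ and some }C\in Y_{j+1}.$$

*A uniformly random $u\in Q$ advances $v$ with probability at least $1/2$.* When $u$ advances $v$, let $\tau$ be the least $j$ that works. Then $p(v^\tau)<\theta$. For $\tau=i$ this holds because $p(v)<\theta$. For $\tau>i$ it follows from minimality, since $v^\tau=v^{\tau-1}u_\tau$.

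If $v^t\in E$, then $u$ advances $v$: take $j=t-1$ and $C=u_t$. Also, the event $\tau=j$ depends only on $v^j$. Therefore
$$p(v)=\Pr[v^t\in E]=\sum_{j=i}^{t-1}\mathbb E\big[\mathbf 1_{\tau=j}\,p(v^j)\big]\le 2p(v)\Pr[u\text{ advances }v],$$
which proves the claim.

Now keep one prefix for each of the $2g$ sets, initially empty. Call a set *finished* when its prefix has $p=1$. While more than $g$ sets are unfinished, the claim and averaging give a single $u\in Q$ that advances more than $g/2$ of their prefixes. Record $u$, and replace each advanced prefix $v$ by the corresponding $v^jC$. This adds to the prefix a subword of $u$ and one clause.

Each value $p$ starts at $2^{-r}$ or more, and each advance at least doubles it or raises it to $1$. So each prefix is advanced at most $r$ times. There are at most $2gr$ advances in total, and hence fewer than $4r$ words are recorded.

At the end at least $g$ sets are finished. Record one more word of $Q$, and complete each finished prefix by the appropriate suffix of this word. Each completed word lies in its set and consists of at most $r+1$ pieces. Let $U$ be the concatenation of the at most $4r$ recorded words. ∎

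*Proof of Proposition 2(c).* Take the box and the tree from Lemma 3, and apply Lemma 4 to the sets $E(\rho)$ of the $2g$ leaves. For at least $g$ leaves $\rho$, the set $E(\rho)$ contains a splice of $U$. This splice has a prefix $w_\rho$ with $f(w_\rho)\supseteq\rho$, and $w_\rho$ is both a query and a splice of $U$. Assign the empty word to the remaining leaves.

The resulting scenario contains these $g$ or more items $(w_\rho,f(w_\rho))$. They are distinct because distinct leaves contradict each other. ∎

## 4. Proof of Theorem 1

We may assume $\varepsilon<1$. Given $\varphi$, put $\beta=\lceil4/\varepsilon\rceil$ and $g=\lceil\log m\rceil^\beta$, where $m\ge2$. List the items and scenarios. If some query has no answer, then $\varphi$ is unsatisfiable and we stop.

Otherwise we encode the choice of answers by a chain of parallel paths, as in [2, 3]. Number the queries $1,\dots,q$ and take vertices $z_0,\dots,z_q$. For each item of query $i$, join $z_{i-1}$ to $z_i$ by a red path and a blue path. Each path has two edges and its own middle vertex. The graph is simple and series-parallel.

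For each scenario $S$ and each colour, create one cost vector. For every item of $S$, it gives cost $1$ to the first edge of that item's path of that colour. All other edges cost $0$.

Every spanning tree contains exactly one whole path between $z_{i-1}$ and $z_i$ for each $i$, and so defines a strategy. Conversely, any choice of one path for each $i$ extends to a spanning tree at no extra cost, by adding the second edges of all other paths. This has three consequences.

- Under each cost vector some spanning tree costs $0$: use paths of the other colour. So the min–max and min–max regret objectives coincide.
- If $\varphi$ is satisfiable, the optimum is at most $1$, by Proposition 2(b).
- If $\varphi$ is unsatisfiable, the optimum is at least $g/2$. Indeed, by Proposition 2(c), every spanning tree contains whole paths for $g$ items of one scenario, and at least half of these paths have the same colour.

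Since $r=O(\log m)$, both the size $n$ of the instance and the time to construct it are at most $2^{O(\log^{\beta+4}m)}$. As $(\beta+4)(1-\varepsilon)\le\beta-4\varepsilon$, we get
$$\log^{1-\varepsilon}n=O(\log^{\beta-4\varepsilon}m)=o(g).$$
For large $m$, an $O(\log^{1-\varepsilon}n)$-approximation algorithm for either problem thus returns a tree of value less than $g/2$ exactly when $\varphi$ is satisfiable. If the algorithm runs in polynomial time, this decides 3-SAT in time $2^{\operatorname{polylog}m}$, and so $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog}n})$. ∎

## References

1. A. Kasperski and P. Zieliński. On the approximability of robust spanning tree problems. *Theoretical Computer Science* 412 (2011). arXiv:1004.2891.
2. A. Kasperski and P. Zieliński. On the approximability of minmax (regret) network optimization problems. *Information Processing Letters* 109 (2009).
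3. A. Kasperski, A. Kurpisz and P. Zieliński. Approximability of the robust representatives selection problem. *Operations Research Letters* 43 (2015). arXiv:1405.5381.
4. C. Chekuri, J. Vondrák and R. Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348.
5. S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. *Journal of the ACM* 45 (1998).
6. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *Journal of the ACM* 45 (1998).
7. R. Raz. A parallel repetition theorem. *SIAM Journal on Computing* 27 (1998).
8. I. Dinur. The PCP theorem by gap amplification. *Journal of the ACM* 54 (2007).
9. I. Dinur and D. Steurer. Analytical approach to parallel repetition. STOC 2014. arXiv:1305.1979.
10. *A simple algebraic proof of the PCP theorem.* arXiv:2608.17429 (2026).
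11. L. Barto and M. Kozik. Combinatorial gap theorem and reductions between promise CSPs. SODA 2022. arXiv:2107.09423.
12. V. Guruswami, X. Ren and S. Sandeep. Baby PIH: parameterized inapproximability of Min CSP. CCC 2024. arXiv:2310.16344.
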